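# The Order of Short Gaps: A Complete Characterization of Rectangular Run-Length Constraints With Positive Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Run-length-limited constraints control the spacing between transitions in data storage devices. When data is written on a surface, the constraint can be imposed along rows with parameters $(d_1,k_1)$ and along columns with parameters $(d_2,k_2)$. The first question about such a constraint is whether it supports any positive rate. Kato and Zeger studied this question in 2000, and Censor and Etzion gave an almost complete answer in 2006. In this paper, we complete the answer. With $\delta=\min(k_1,k_2)-\max(d_1,d_2)$, the capacity is positive if and only if either $\delta\ge2$, or $\delta=1$ and $k_i\ge 2d_i+1$ for some $i$. In particular, the remaining infinite family of undecided constraints has zero capacity. Our main tool is an invariant: in these constraints, the order of the short horizontal gaps within a strip of rows survives every finite modification of the array. We also give zero-capacity and positive-capacity results in every dimension. They show that a three-dimensional constraint can have zero capacity even though all its planar sections have positive capacity.

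## I. Introduction

The capacity of a one-dimensional constraint has been understood since Shannon expressed it through the largest eigenvalue of a finite graph [1]. Among the most widely used constraints are the $(d,k)$ run-length-limited (RLL) constraints, where consecutive $1$'s are separated by at least $d$ and at most $k$ zeros [2]. The lower limit reduces interference, and the upper limit supports timing recovery. The capacity is positive exactly when $k>d$.

Page-oriented storage led to constraints on arrays, for which no comparable formula is known. Even positivity becomes a substantial question. In 1999, Kato and Zeger proved that if the same $(d,k)$ constraint, $k>d\ge1$, is imposed on rows and columns, the capacity vanishes exactly when $k=d+1$ [3]. Ito, Kato, Nagy, and Zeger extended this to all dimensions [4]. The question has also been studied on the hexagonal lattice [5], which we do not consider.

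The two directions of a medium need not have the same parameters. In 2000, Kato and Zeger gave a partial characterization for $(d_1,k_1,d_2,k_2)$ constraints [6]. They showed that the capacity is zero for $\delta\le0$ and positive for $\delta\ge2$, and they decided some cases with $\delta=1$. In 2006, Censor and Etzion decided most of the other cases using new tilings and a scanning method [7]. Up to exchanging the directions, the family left undecided is

$$k_1=d_2+1,\qquad d_1+2\le k_1\le 2d_1,\qquad d_2+2\le k_2\le 2d_2. \tag{1}$$

Its smallest members are $(2,4,3,5)$ and $(2,4,3,6)$. We know of no later result on this family.

In this paper, we prove that every constraint in (1) has zero capacity. We associate with each strip of rows a list of its short gaps, and we show that a finite modification cannot change this list. The idea of a word that is unchanged by retiling comes from the tiling groups of Conway and Lagarias [8] and from the work of Kenyon and Kenyon on bar tilings [9]. Our argument is direct and uses no theorem from these papers. We also include proofs for the previously decided cases, so the only external result needed is the theorem of [4].

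Section II states the characterization and the steps of its proof. Section III treats the known zero-capacity cases, and Section IV settles (1). Section V gives the constructions, Section VI moves to higher dimensions, and Section VII concludes.

## II. Steps of the Classification

**Our classification has five steps:**

1. *Relate capacity to finite modifications of infinite arrays.*
2. *Examine the first cell that a modification changes.*
3. *Convert each strip of rows into a partition of the integers.*
4. *Show that a modification preserves the order of the short gaps.*
5. *Construct modifications in all the other cases.*

We first fix notation. Let $n\ge2$ and $0\le d_i\le k_i\le\infty$ for $1\le i\le n$, with $d_i$ finite. Put
$$a_i\triangleq d_i+1,\qquad b_i\triangleq k_i+1,\qquad \delta\triangleq\min_i k_i-\max_i d_i.$$

**Definition 1.** A binary array is *valid* if, along every line in direction $i$, any $a_i$ consecutive cells contain at most one $1$ and any $b_i$ consecutive cells contain at least one $1$. If $N(\ell)$ is the number of valid arrays on a cube of side $\ell$, the *capacity* is $C\triangleq\lim_{\ell\to\infty}\ell^{-n}\log_2N(\ell)$. We put $C=0$ if $N(\ell)$ is eventually zero.

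The limit exists by subadditivity. A *configuration* is an array on $\mathbb Z^n$. We identify it with its set of $1$'s, which we call *points*. A *gap* is the distance between consecutive points on a line, so valid gaps in direction $i$ lie in $[a_i,b_i]$. In the plane, rows have direction 1 and columns have direction 2.

**Definition 2.** Direction $i$ is *rigid* if $k_i\le2d_i$, that is, $b_i<2a_i$. A *trade* is a pair of distinct valid configurations that differ in finitely many cells.

**Theorem 1.** *For $n=2$, we have $C>0$ if and only if either $\delta\ge2$, or $\delta=1$ and at least one direction is not rigid.*

Table I shows where each case is proved.

**Table I.** The cases of Theorem 1.

| Parameters | Capacity | Earlier work | Proof |
|---|---|---|---|
| $\delta\le0$ | zero | [6] | Section III |
| $\delta=1$, both rigid, some $k_i=d_i+1$ | zero | [6], [7] | Section III |
| $\delta=1$, both rigid, no $k_i=d_i+1$ | zero | undecided, family (1) | Section IV |
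| $\delta=1$, at most one rigid | positive | [6], [7] | Section V |
| $\delta\ge2$ | positive | [3], [6] | Section V |

**Step 1) Capacity and Trades:** The following link is standard.

**Lemma 1.** *(a) If there is no trade, then $C=0$. (b) If there is a trade $(X,X')$ with $X$ periodic in every direction, then $C>0$.*

*Proof.* Let $\rho$ be the largest finite number among the $a_i$ and $b_i$. Validity is checked on windows of at most $\rho$ cells.

(a) Let $Q$ be a cube of side $L>2\rho$. Suppose two valid configurations agree on the outer $\rho$ layers of $Q$. Using the first inside $Q$ and the second outside gives a valid configuration. Since there is no trade, the two agree on all of $Q$. Thus, valid configurations have at most $2^{2n\rho L^{n-1}}$ restrictions to $Q$.

By compactness, there is an $R$ such that the central $L$-cube of any valid array of side $L+2R$ is one of these restrictions. Cut a cube of side $\ell$ into $L$-cubes. All but $O(\ell^{n-1})$ cells lie in $L$-cubes at distance at least $R$ from the boundary. Hence $C\le2n\rho/L$, and $L$ is arbitrary.

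(b) Let $B$ be the set where $X$ and $X'$ differ. Choose a common period $L$ of $X$ so large that no window meets two translates of $B$ by $L\mathbb Z^n$. Complementing any collection of these translates preserves validity, so $C\ge L^{-n}$. ∎

**Step 2) First Difference:** In a rigid direction, a first difference forces a second one nearby.

**Lemma 2.** *Let direction $i$ be rigid. Suppose that valid configurations $X,X'$ agree on a line in this direction before position $t$, and that only $X$ has a point at $t$. Then only $X'$ has a point at $t+s$ for some $0<s<a_i$.*

*Proof.* Their last common point before $t$ is at some $t-g$ with $g\ge a_i$. The next point of $X'$ is at $t+s$ with $0<s\le b_i-g<a_i$. The configuration $X$ cannot have points at both $t$ and $t+s$. ∎

## III. Cases From Existing Work

The zero-capacity conclusions in this section are known in two dimensions [6], [7]. We derive them in terms of trades.

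**Proposition 1.** *If $\delta\le0$, there is no trade.*

*Proof.* There are $i,j$ with $m\triangleq b_i\le a_j$. We claim that all gaps in direction $i$ equal $m$. This is immediate if $i=j$.

If $i\ne j$, an $m\times m$ square in these directions has at least $m$ points when counted in direction $i$, and at most $m$ when counted in direction $j$. Thus, any $m$ consecutive cells in direction $i$ contain exactly one point, which proves the claim. Every line in direction $i$ is therefore periodic, and it admits no finite change. ∎

**Proposition 2.** *If $n=2$, $k_1=d_1+1$, and direction 2 is rigid, there is no trade.*

*Proof.* Given a trade, choose a differing cell $(x_0,y_0)$ with $x_0$ least, and then with $y_0$ least. By Lemma 2, the configurations also differ at $(x_0,y_0+s)$ for some $0<s<a_2$.

In each of these two rows, let $g$ be the distance from $x_0$ to the preceding common point. One configuration gives $g\ge a_1$, and the other gives $g+1\le b_1=a_1+1$. Hence column $x_0-a_1$ has points in both rows, contradicting $s<a_2$. ∎

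## IV. Zero Capacity for the Remaining Family

We now study a class of planar configurations that contains those of (1). No upper bound on vertical gaps is imposed until Theorem 3.

**Definition 3.** Let $m\ge2$. A set $X\subset\mathbb Z^2$ is *$m$-tight* if:

1. Any $m$ consecutive cells of a row contain a point.
2. Distinct points of a row are more than $m/2$ apart.
3. Distinct points of a column are at least $m-1$ apart.

**Step 3) Partition of a Strip:** A *strip* is a set of $m-1$ consecutive rows. Each column has at most one point in a strip. We attach integer intervals to two kinds of objects.

- A point $(x,y)$ is a *jump* if the preceding point in its row is at distance $m-\ell$ with $\ell>0$. Its *length* is $\ell$, and its interval is $[x,x+\ell)$. Observe that $0<\ell<m/2$.
- A column $x$ is *blank* for a strip if it has no point in that strip. Its interval is $[x,x+m)$.

**Lemma 3.** *For an $m$-tight set and any strip, the intervals of the jumps in the strip and of its blank columns partition $\mathbb Z$.*

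*Proof.* Fix $z\in\mathbb Z$. Suppose it lies in $J$ jump intervals and $K$ blank intervals. We count the points of the strip with $z-m<x\le z$.

Each row has at least one such point. Two consecutive points $x-m+\ell$ and $x$ both lie in this range exactly when $x\le z<x+\ell$. Counting by rows therefore gives $m-1+J$.

A blank column $x$ lies in the range exactly when $x\le z<x+m$. Counting by columns gives $m-K$. Hence $J+K=1$. ∎

**Example 1.** Let $m=5$, and name the rows of a strip $A,B,C,D$. For columns $0$ through $16$, record the row containing the point, with a dot for a blank column:
$$A\,B\,C\,D\,\cdot\,A\,B\,C\,D\,B\,A\,\cdot\,C\,D\,B\,A\,C.$$
Columns $4$ and $11$ are blank. There is a jump of length $2$ at column $9$ and one of length $1$ at column $16$. Their intervals are $[4,9)$, $[9,11)$, $[11,16)$, and $[16,17)$.

**Lemma 4.** *Two consecutive jumps of a strip, in left-to-right order, lie in different rows.*

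*Proof.* Suppose they lie in one row, at columns $x<x'$, with lengths $\ell,\ell'$. Only blank intervals separate their intervals, so $x'\equiv x+\ell\pmod m$.

In their row, all gaps from $x$ to the predecessor of $x'$ equal $m$. Thus, $x'-m+\ell'\equiv x\pmod m$. These congruences give $\ell+\ell'\equiv0\pmod m$, which is impossible because $0<\ell+\ell'<m$. ∎

**Step 4) Order of the Jumps:** Let $X,X'$ be distinct $m$-tight sets that differ in finitely many cells. Let $x_0$ and $x_1$ be the first and last columns containing a difference.

The *signature* of a jump $(x,y)$ of length $\ell$ is $(y,\,x\bmod m,\,\ell)$. For a set $R$ of rows contained in a strip, let $\Lambda_X(R)$ list the signatures of the jumps of $X$ with $y\in R$ and $x_0\le x\le x_1+m$, in order of increasing $x$.

**Lemma 5.** *For every strip $S$, we have $\Lambda_X(S)=\Lambda_{X'}(S)$.*

*Proof.* We use induction on the highest row $r$ of $S$. The claim is clear when $S$ lies below all differences. For the inductive step, put $R=S\setminus\{r\}$. These rows belong to the preceding strip, so
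$$\Lambda_X(R)=\Lambda_{X'}(R). \tag{2}$$

Whether an interval of $S$ starts at $x$, and its length, depend only on columns $x-m+1,\dots,x$. Thus, the intervals starting outside $[x_0,x_1+m]$ are the same for $X$ and $X'$. By Lemma 3, the other intervals partition the same interval $U$ for both sets.

Remove from $U$ the intervals of the jumps in rows of $R$. This leaves a sequence of stretches, possibly empty ones: before the first of these jumps, between consecutive ones, and after the last. If there are no such jumps, the only stretch is $U$. By (2), both sets have the same number of stretches, and corresponding stretches have the same endpoints modulo $m$.

Each stretch consists of blank intervals and intervals of jumps in row $r$. By Lemma 4, it contains at most one such jump. Since blank intervals have length $m$, there are two possibilities.

- If the length of the stretch is divisible by $m$, it contains no jump.
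- Otherwise, it contains exactly one jump. The length of the jump is the length of the stretch reduced modulo $m$. Its column is congruent to the left endpoint of the stretch.

Consequently, the same signatures are inserted at the same places in the two lists of (2). This completes the induction. ∎

The invariant forces a long vertical run of zeros at the left edge of every modification.

**Theorem 2.** *Let $X,X'$ be distinct $m$-tight sets that differ in finitely many cells, and let $x_0$ be the first column containing a difference. If $(x_0,y_0)\in X\setminus X'$, then $X'$ has no point $(x_0,y)$ with $|y-y_0|\le m-2$.*

*Proof.* In row $y_0$, the last point before $x_0$ is common to both sets. Its successor in $X'$ lies beyond $x_0$ and at distance at most $m$. Hence $(x_0,y_0)$ is a jump of $X$.

Let $S$ be any strip containing row $y_0$. Intervals starting before $x_0$ are the same for both sets. Since an interval of $X$ starts at $x_0$, Lemma 3 shows that an interval of $X'$ starts there too.

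Suppose this interval belongs to a jump of $X'$. Its signature is then the first entry of $\Lambda_{X'}(S)$. By Lemma 5, its row is $y_0$, contradicting $(x_0,y_0)\notin X'$. Thus, column $x_0$ is blank for $X'$ in $S$.

The strips containing row $y_0$ cover exactly the rows with $|y-y_0|\le m-2$. ∎

**Theorem 3.** *Let $n=2$. If both directions are rigid and $k_1=d_2+1$, there is no trade. In particular, every constraint in (1) has zero capacity.*

*Proof.* Put $m=k_1+1$. Then $b_1=m$, $a_1>m/2$, and $a_2=m-1$, so every valid configuration is $m$-tight. By Theorem 2, one member of a trade would have $2m-3=2d_2+1$ consecutive zeros in a column. This contradicts $k_2\le2d_2$. Lemma 1(a) now gives $C=0$. ∎

## V. Constraints With Positive Capacity

**Step 5) Construction of Trades:** We give a construction that works in all dimensions. For $n=2$, it recovers the positive cases of [6], [7], and the four-cell exchange it makes is of the skew type used in [7].

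Let $m\ge3$ and $M\triangleq2m-1$.

**Definition 4.** A function $s:\mathbb Z\to\mathbb Z_M$ *visits* the residues $s(t)$ and $s(t)+1$ at time $t$. It is *$(a,b)$-valid* if the visit times of each residue are unbounded in both directions and have all gaps in $[a,b]$. It is an *$(a,b)$-schedule* if:

1. It is periodic and $(a,b)$-valid, with $s(0)=0$ and $s(1)=2$.
2. It remains $(a,b)$-valid when these two values alone are changed to $1$ and $3$.

This change deletes the visit to residue $0$ at time $0$. It moves the visit to residue $2$ from time $1$ to time $0$, and it adds a visit to residue $4$ at time $1$. No other residue is affected.

**Lemma 6.** *If $[m-1,m]\subseteq[a_1,b_1]$ and an $(a_i,b_i)$-schedule $s_i$ exists for each $i\ge2$, then $C>0$.*

*Proof.* Define
$$\varphi(\mathbf x)\triangleq2x_1-\sum_{i=2}^ns_i(x_i)\in\mathbb Z_M,\qquad X\triangleq\{\mathbf x:\varphi(\mathbf x)\in\{0,1\}\}.$$
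A line in direction $i\ge2$ records the visit times of one residue under $s_i$. In direction 1, each step adds $2$ to $\varphi$. The gaps therefore alternate: a point with $\varphi=0$ is preceded by gap $m-1$ and followed by gap $m$. Thus, $X$ is valid and periodic.

Now complement all cells of
$$B\triangleq\Big\{\mathbf x:\ x_2,\dots,x_n\in\{0,1\},\ \ x_1-\sum_{i=2}^nx_i\in\{0,1\}\Big\}.$$
A line in direction 1 that meets $B$ does so in two adjacent cells, where $\varphi=0$ and $\varphi=2$. One point moves right by one cell, which exchanges its two gaps.

For a line in direction $i\ge2$ that meets $B$, put $\kappa=x_1-\sum_{j\ge2,\,j\ne i}x_j\in\{0,1,2\}$. This line records the visits to residue $2\kappa$. The complemented times are $\{0\}$, $\{0,1\}$, and $\{1\}$ for $\kappa=0,1,2$, respectively. These are exactly the changes in Definition 4.

We have obtained a trade, and Lemma 1(b) applies. ∎

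**Lemma 7.** *An $(a,2a)$-schedule exists whenever $(m+1)/2\le a\le m-1$.*

*Proof.* For $j\equiv0,1,2,3,4\pmod5$, respectively, set
$$\big(s(ja),\,s(ja+1)\big)=(0,2),\ (0,3),\ (1,3),\ (0,2),\ (0,3).$$
Residues $1$ and $3$ are visited with gap $a$. With congruences modulo $5$, the visits to the other three residues are as follows.

- Residue $0$ is visited at $ja$ for $j\not\equiv2$.
- Residue $2$ is visited at $ja+1$ for $j\equiv0,3$, and at $ja$ for $j\equiv2$.
- Residue $4$ is visited at $ja+1$ for $j\equiv1,2,4$.

All their gaps belong to $\{a,a+1,2a-1,2a\}$.

The remaining residues form the $m-3$ pairs $\{5,6\},\dots,\{2m-3,2m-2\}$. The unused times form $a-2$ classes modulo $a$. Since $a-2\le m-3\le2(a-2)$, we can distribute the pairs so that each class receives one or two. A class with two pairs visits them alternately. The resulting gaps are $a$ or $2a$.

After the change in Definition 4, the visits near time $0$ are $-a,a$ for residue $0$. They are $1-2a,0,2a$ for residue $2$, and $1-a,1,1+a$ for residue $4$. All these gaps are allowed. ∎

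**Lemma 8.** *Let $h\triangleq\lfloor m/2\rfloor$. An $(h,m)$-schedule exists for $m=3$ and for every $m\ge5$.*

*Proof.* For $m=3$, repeat $(s(0),\dots,s(7))=(0,2,4,1,3,0,2,4)$. Modulo $8$, the residues $0,\dots,4$ have visit times
$$\{0,2,5,7\},\quad\{0,3,5\},\quad\{1,3,6\},\quad\{1,4,6\},\quad\{2,4,7\}.$$
All gaps are at most $3$, both before and after the change.

Let $m\ge5$. Define an increasing sequence $(\tau_k)_{k\in\mathbb Z}$ by $\tau_0=m$ and by $m$-periodic differences $\Delta_k=\tau_k-\tau_{k-1}$, where
$$(\Delta_0,\dots,\Delta_{m-1})=(2m-h,\ 1,\ h,\ \underbrace{1,\dots,1}_{m-h-2},\ 3,\ \underbrace{1,\dots,1}_{h-2}).$$
These differences sum to $3m$, and all except the first are at most $m-h$. Modulo $m$, the numbers $\tau_0,\dots,\tau_{m-1}$ are
$$0,\ 1,\ h+1,\dots,m-1,\ 2,\dots,h.$$
Hence each $t$ determines a unique $k$ with $t\equiv\tau_k\pmod m$ and $\tau_k-3m\le t<\tau_k$. Put $s(t)=2k\bmod M$. Then $s(0)=0$ and $s(1)=2$. Also, $s(t+3m)=s(t)+1$, so $s$ is periodic.

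Since $2(k-m)+1\equiv2k\pmod M$, the visits to a residue $v$ form the union of the six-term progressions
$$P_k\triangleq\{\tau_k-6m,\ \tau_k-5m,\ \dots,\ \tau_k-m\},\qquad 2k\equiv v\pmod M.$$
The progression following $P_k$ is $P_{k+M}$, which starts at $\tau_{k-1}$. There are two kinds of junction.

- If $\Delta_k\le m-h$, the two progressions are separated by the gap $m-\Delta_k\in[h,m]$.
- If $\Delta_k=2m-h$, their end terms interleave as $\tau_k-2m,\ \tau_{k-1},\ \tau_k-m,\ \tau_{k-1}+m$. The gaps are $h,m-h,h$.

All other gaps equal $m$, so $s$ is $(h,m)$-valid.

Finally, take $k=0,1,2$. Residue $0$ has consecutive visits $h-m,0,h$, and deleting $0$ leaves gap $m$. Residue $2$ has consecutive visits $1-m,1,m$, and replacing $1$ by $0$ gives gaps $m-1,m$. Residue $4$ has consecutive visits $1+h-m,1+h$, and inserting $1$ gives gaps $m-h,h$. ∎

The value $m=4$ needs a separate planar construction.

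**Lemma 9.** *The constraint $(d_1,k_1,d_2,k_2)=(2,3,1,3)$ has positive capacity.*

*Proof.* Let $X=\{(x,y):(x-8y)\bmod35\in I\}$, where
$$I=\{0,4,7,11,14,17,20,23,26,29,32\}.$$
All row gaps are $3$ or $4$. Since $8\cdot13\equiv-1\pmod{35}$, column $x$ has its points at $13I-13x$ modulo $35$, where
$$13I=\{0,3,7,11,15,17,19,21,23,27,31\}.$$
All column gaps lie in $[2,4]$.

Move $(7,0)$ to $(8,0)$ and $(8,1)$ to $(9,1)$. The affected lines change as follows.

| Line | Consecutive points before | After |
|---|---|---|
| row $0$ | $4,7,11$ | $4,8,11$ |
| row $1$ | $5,8,12$ | $5,9,12$ |
| column $7$ | $-2,0,2$ | $-2,2$ |
| column $8$ | $-3,1,4$ | $-3,0,4$ |
| column $9$ | $-1,3$ | $-1,1,3$ |

This is a trade, and Lemma 1(b) applies. ∎

**Theorem 4.** *Suppose that $\delta=1$ and at most one direction is rigid. If $n=2$ or $\min_ik_i\ne3$, then $C>0$.*

*Proof.* Put $m=\min_ib_i$. Every interval $[a_i,b_i]$ contains $[m-1,m]$. If $m=2$, put $1$'s on all cells with even coordinate sum and fill the other cells freely. This gives $C\ge1/2$.

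Let $m\ge3$, and number the directions so that $b_i\ge2a_i$ for all $i\ge2$. If $a_i\ge(m+1)/2$, Lemma 7 supplies an $(a_i,b_i)$-schedule. Otherwise, $[\lfloor m/2\rfloor,m]\subseteq[a_i,b_i]$, and Lemma 8 supplies one unless $m=4$. When all the schedules exist, Lemma 6 applies.

The only case left is $n=2$, $m=4$, and $a_2\le2$. Here, every array valid for the constraint of Lemma 9 is valid for the given constraint. ∎

*Proof of Theorem 1.* If $\delta\le0$, use Proposition 1 and Lemma 1(a).

Suppose $\delta=1$ and both directions are rigid. Then $k_i=d_j+1$ for some $i,j$. After exchanging directions if needed, Proposition 2 applies when $i=j$, and Theorem 3 applies when $i\ne j$. There is no trade, so $C=0$.

If $\delta=1$ and at most one direction is rigid, use Theorem 4.

Finally, let $\delta\ge2$ and $d=\max_id_i$. For $d=0$, the checkerboard construction in the proof of Theorem 4 applies. For $d\ge1$, every array satisfying the $(d,d+2)$ constraint in all directions is valid. It is proved in [4] that for $n\ge2$ and $k>d\ge1$, the symmetric $(d,k)$ constraint has zero capacity if and only if $k=d+1$. Hence $C>0$. ∎

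## VI. Results in Higher Dimensions

The arguments for $\delta\le0$ and $\delta\ge2$ hold for every $n$. Moreover, a trade in $\mathbb Z^n$ restricts to a trade in every coordinate plane through a differing cell. Thus, $C=0$ whenever two rigid directions $i\ne j$ satisfy $\min(k_i,k_j)-\max(d_i,d_j)=1$.

**Corollary 1.** *If all $n\ge2$ directions are rigid, then $C>0$ if and only if $\delta\ge2$.*

*Proof.* If $\delta=1$, choose two directions that between them attain $\min_ik_i$ and $\max_id_i$, and apply the preceding observation. ∎

Theorem 2 also gives an obstruction that involves three directions at once.

**Theorem 5.** *Let $i,j,l$ be distinct directions. Suppose that $i$ and $j$ are rigid, $k_i=d_l+1$, and $k_l=2d_l+1$. Then $C=0$.*

*Proof.* Put $m=k_i+1$ and $q=m-1$, so that $a_l=q$ and $b_l=2q$. Suppose $(X,X')$ is a trade. Choose a differing cell $\mathbf p$ by minimizing coordinate $i$, then coordinate $l$, and then coordinate $j$. We may assume $\mathbf p\in X\setminus X'$. Lemma 2 gives a cell $\mathbf p'=\mathbf p+s\mathbf e_j\in X'\setminus X$ with $0<s<a_j$.

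In each $(i,l)$-plane, both configurations are $m$-tight, with rows in direction $i$. Each of $\mathbf p,\mathbf p'$ lies in the first differing column of its own plane. By Theorem 2, $X'$ has $2q-1$ consecutive zeros in direction $l$ centered at $\mathbf p$. Since $b_l=2q$, it has a point at $\mathbf p-q\mathbf e_l$. In the same way, $X$ has a point at $\mathbf p'-q\mathbf e_l$.

By the choice of $\mathbf p$, the configurations agree at both of these cells. Hence $X$ has two points at distance $s<a_j$ in direction $j$, a contradiction. Lemma 1(a) completes the proof. ∎

**Example 2.** Impose the constraints $(2,4)$, $(2,4)$, and $(3,7)$ in three directions. The planar sections are $(2,4,2,4)$ and $(2,4,3,7)$, and both have positive capacity by Theorem 1. Nevertheless, the three-dimensional capacity is zero by Theorem 5.

**Remark 1.** We do not obtain a full classification for $n\ge3$. The cases not decided here all have $\delta=1$. They have either between $2$ and $n-1$ rigid directions, or at most one rigid direction and $\min_ik_i=3$.

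## VII. Conclusion

We determined exactly which rectangular two-dimensional RLL constraints have positive capacity. The last undecided family has zero capacity: a finite modification preserves the order of short gaps in each strip, and this forces a vertical run of zeros that the constraint forbids. We also gave a construction of positive-rate arrays in arbitrary dimension, and we showed that planar sections do not determine positivity in three dimensions. Completing the classification for $n\ge3$ is a natural next problem.
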